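\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\Qs{\mathcal{Q}_{\mathrm s}}
\def\mus{\mu_{\mathrm s}}
\def\Id{\mathsf{I}}
\def\Pe{P_{\mathrm e}}
\def\one{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Ising Model on Arbitrary Trees:\\ Optimal Contraction of Cavity Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu and Polyanskiy showed that the belief propagation (BP) recursion of the Ising model on a
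Galton--Watson tree has at most one non-trivial fixed point, provided that the side information
(the survey) comes from a symmetric channel. Their argument gives no rate of convergence. We remove
the symmetry assumption and construct a metric in which BP contracts by the factor $Z$, the
Bhattacharyya coefficient of the survey, for every temperature and every degree distribution. For no
survey can $Z$ be replaced by a smaller constant.

The bound holds on every tree, with arbitrary couplings and surveys. In particular, revealing all
spins at depth $h$ lowers the error probability at the root by at most $Z^h$. For symmetric surveys
the bound is $Z^h/2$, and it is attained. When surveys are weak or absent, we give a necessary and
sufficient condition for a noisy boundary to be asymptotically as good as a noiseless one. Without
survey, we also prove exponential convergence on Galton--Watson trees everywhere off the
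Kesten--Stigum threshold. The main tool is a semigroup of channel degradations that satisfies a
stringy tree lemma for asymmetric channels.
\end{abstract}

\tableofcontents

\section{Main result and motivation}\label{sec:intro}

We study the BP operator of the Ising model as a map on binary-input channels. Let $\sigma$ be
uniform on $\{\pm1\}$. A channel with input $\sigma$ is described by the law $\mu$ of the posterior
mean $X=\EE[\sigma\mid\text{output}]$. Accordingly, a \emph{channel} is a probability law on $[-1,1]$
with mean zero. Given $\sigma$, the law of $X$ is $(1+\sigma x)\mu(dx)$, and the log-likelihood ratio
is $2\artanh X$. The channel is \emph{symmetric} if $X$ and $-X$ have the same law. The
\emph{trivial} channel is $\delta_0$ and the \emph{noiseless} channel is
$\Id=\frac12(\delta_{-1}+\delta_1)$.

For $\theta\in[-1,1]$, let $\theta\mu$ be the law of $\theta X$. This is the channel $\mu$ preceded by
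a flip of the input with probability $(1-\theta)/2$. Two conditionally independent observations form
the channel $\mu*\nu$, given by
\[
\int f\,d(\mu*\nu)=\EE\big[(1+XY)f(X\oplus Y)\big],\qquad x\oplus y=\frac{x+y}{1+xy},
\]
where $X\sim\mu$ and $Y\sim\nu$ are independent. For a degree distribution $P_d$ on $\mathbb Z_+$, a
coupling $\theta\in[-1,1]$ and a \emph{survey} channel $\mus$, the BP operator is
\begin{equation}\label{eq:bp}
\Qs\mu=\mus*\sum_{k\ge0}P_d(k)\,(\theta\mu)^{*k}.
\end{equation}
We write $\Q$ for $\Qs$ when $\mus=\delta_0$.

Put $w(x)=\sqrt{1-x^2}$ and
\[
Z(\mu)=\EE\,w(X),\qquad \chi(\mu)=\EE X^2,\qquad \beta_\mu(m)=\EE|X-m|,\qquad
\Pe(\mu)=\tfrac12\big(1-\beta_\mu(0)\big).
\]
These are the Bhattacharyya coefficient, the $\chi^2$-information, the \emph{$\beta$-curve} and the
error probability. Every non-trivial channel has $Z(\mu)<1$. We write $\mu\preceq\nu$ if $\mu$ is a
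\emph{degradation} of $\nu$, that is, if it can be simulated from the output of $\nu$.

\begin{thm}\label{thm:main}
Let $P_d$, $\theta$ and $\mus$ be arbitrary, and let $Z=Z(\mus)$.
\begin{enumerate}
\item There is a metric $\rho\le1$ on the set of channels, independent of $P_d$, $\theta$ and $\mus$,
such that
\[
\rho(\Qs\mu,\Qs\nu)\le Z\,\rho(\mu,\nu)\qquad\text{for all }\mu,\nu.
\]
\item If $\mus$ is non-trivial, then $\Qs$ has exactly one fixed point $\mu^*$, and $\Qs^h\mu\to\mu^*$
weakly for every $\mu$. For $h\ge1$,
\begin{equation}\label{eq:main}
|\Pe(\Qs^h\mu)-\Pe(\mu^*)|\le\tfrac12\big\|\beta_{\Qs^h\mu}-\beta_{\mu^*}\big\|_\infty\le
\begin{cases}
Z^h/(1+Z^h)&\text{in general},\\
Z^h/2&\text{if $\mus$ is symmetric}.
\end{cases}
\end{equation}
\item The bound $Z^h/2$ is attained by erasure surveys. For every survey with $0<Z<1$ there are
$P_d$, $\theta$ and $\mu$ for which the left side of \eqref{eq:main} equals $Z^{h+o(h)}$.
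\end{enumerate}
\end{thm}

For symmetric $\mus$, uniqueness and convergence without a rate are due to Yu and
Polyanskiy~\cite[Theorem 1]{YP}. Part 3 says that $Z$ is the best rate valid for all $P_d$ and
$\theta$; particular parameters may give faster convergence. We do not know whether the bound $Z^h/2$
also holds for asymmetric surveys. At most a factor of two is at stake.

\subsection{Broadcasting and the BP recursion}

Let $T$ be a locally finite tree with root $o$. Each vertex $u\ne o$ carries a coupling
$\theta_u\in[-1,1]$, and each vertex $v$ carries a survey channel $S_v$. The spin $\sigma_o$ is
uniform. Independently for each $u\neq o$, the spin $\sigma_u$ agrees with the spin of its parent with
probability $(1+\theta_u)/2$.

Let $\Lambda\ni o$ be a finite subtree, and let $\partial\Lambda$ be the set of vertices outside
$\Lambda$ whose parent is in $\Lambda$. We observe each $\sigma_v$, $v\in\Lambda$, through $S_v$, and
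each $\sigma_z$, $z\in\partial\Lambda$, through a \emph{boundary channel} $\mu_z$. The observations are
independent given the spins. Let $\mu_v$ be the channel from $\sigma_v$ to the observations at $v$ and
its descendants. The branches below $v$ are independent given $\sigma_v$, which gives the \emph{cavity
equations}
\begin{equation}\label{eq:cavity}
\mu_v=S_v*(\theta_{u_1}\mu_{u_1})*\dots*(\theta_{u_k}\mu_{u_k}),\qquad v\in\Lambda,
\end{equation}
where $u_1,\dots,u_k$ are the children of $v$. On an observed Galton--Watson tree with constant
coupling and survey, and with boundary channel $\mu$ at depth $h$, the average of $\mu_o$ over the
tree is $\Qs^h\mu$.

An \emph{exhaustion} is an increasing sequence of finite subtrees $\Lambda_n\ni o$ with union $T$.
With noiseless boundary channels, $\mu_v$ decreases in the order $\preceq$ as $\Lambda$ grows. It
therefore has a weak limit $\mu_v^*$, which does not depend on the exhaustion.

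\subsection{Previous work}

Whether $\mu_o^*$ is trivial in the absence of surveys is the reconstruction problem. On regular trees
its threshold is the Kesten--Stigum bound $d\theta^2=1$~\cite{BRZ}. General trees are treated
in~\cite{EKPS}, and noisy boundaries in~\cite{JM}. The finer question of whether the limit depends on
the boundary channels arose in work on the two-community stochastic block model (2-SBM). It was settled
at high signal-to-noise ratio in~\cite{MNS16}, and versions with surveys were studied
in~\cite{KMS,MX}. Abbe, Cornacchia, Gu and Polyanskiy~\cite{ACGP} considered symmetric surveys on
regular and Poisson trees of mean degree $d$. They proved that the influence of the boundary decays
geometrically when
\begin{equation}\label{eq:acgp}
d\theta^2\exp\big(-(d\theta^2-1)_+/2\big)\,Z<1 .
\end{equation}
Yu and Polyanskiy~\cite{YP} proved uniqueness for all $P_d$ and $\theta$ except the noiseless path
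without survey, and more generally for trees built from i.i.d.\ finite blocks. They allow asymmetric
initial conditions, but their surveys are symmetric, and their contraction is not multiplicative.

Block models with general vertex labels are studied in~\cite{SM}. For a linearized classifier with
symmetric features, \cite{Bar} proves geometric saturation in the depth below the Kesten--Stigum
threshold. The decay of boundary influence under erasure surveys also governs finite-window
sampling~\cite{HLM}. For Potts models with four or more states this decay can fail~\cite{GP}.

\subsection{Extension to arbitrary trees and weak surveys}

Self-similarity of the tree plays no role in our proof. Define $\Pi_z=1$ for $z\in\partial\Lambda$, and
\[
\Pi_v=Z(S_v)\max\{\Pi_u:u\text{ is a child of }v\},\qquad v\in\Lambda,
\]
with $\max\emptyset=0$. Thus $\Pi_o$ is the largest product of Bhattacharyya coefficients along a path
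from the root to the boundary.

\begin{thm}[Arbitrary trees]\label{thm:tree}
Let $T$, $(\theta_u)$, $(S_v)$ and $\Lambda$ be arbitrary, and let $\mu_o,\mu_o'$ be the root channels
for any two choices of boundary channels. Then $\lambda\mu_o\preceq\mu'_o$ with
$\lambda=(1-\Pi_o)/(1+\Pi_o)$. If all surveys are symmetric, this holds with $\lambda=1-\Pi_o$.
\end{thm}

So losing the whole boundary is no worse than flipping the root with probability $(1-\lambda)/2$.
Theorem~\ref{thm:tree} says nothing when surveys are absent. In that case the boundary can matter, and
the question is whether its quality does.

\begin{defn}
A ray $o=v_0,v_1,v_2,\dots$ of $T$ is \emph{exceptional} if
\begin{equation}\label{eq:exc}
\sum_{k\ge1}\Big(1-\theta_{v_k}^2+\chi(S_{v_{k-1}})
+\sum_{u\text{ sibling of }v_k}\theta_u^2\chi(\mu_u^*)\Big)<\infty .
\end{equation}
\end{defn}

Far from the root, such a ray resembles the noiseless path without survey, which is the exceptional
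case of~\cite{YP}. It is the only obstruction.

\begin{thm}[Noisy boundaries]\label{thm:noisy}
For arbitrary $T$, $(\theta_u)$ and $(S_v)$, the following are equivalent.
\begin{enumerate}
\item There is no exceptional ray.
\item For every $\varepsilon>0$, every exhaustion $(\Lambda_n)$, and all boundary channels with
$\chi\ge\varepsilon$ on $\partial\Lambda_n$, the solutions of \eqref{eq:cavity} converge weakly to
$\mu_v^*$ at every vertex $v$.
\end{enumerate}
In particular, statement 2 holds on every tree if $\sup_u|\theta_u|<1$.
\end{thm}

\begin{thm}[Rate without survey]\label{thm:rate}
Suppose that $\mus=\delta_0$, $\theta\neq0$ and $\theta^2\EE[d]\ne1$, where $d\sim P_d$ may have
infinite mean. Let $\mu^*=\lim_h\Q^h\Id$. For every non-trivial $\mu$ there are $C,c>0$ such that
$\|\beta_{\Q^h\mu}-\beta_{\mu^*}\|_\infty\le Ce^{-ch}$ for all $h$.
\end{thm}

\subsection{Organization of the paper}

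Section~\ref{sec:ideas} introduces the semigroup, states its commutation rules, and deduces
Theorems~\ref{thm:main} and~\ref{thm:tree}. The rules are proved in Section~\ref{sec:tech}.
Section~\ref{sec:imp} gives two applications. Theorems~\ref{thm:noisy} and~\ref{thm:rate} are proved in
Section~\ref{sec:ext}, using estimates that are collected in the appendix.

\section{Proof ideas and outline}\label{sec:ideas}

We use the following standard facts. The $\beta$-curves are exactly the convex functions on $\RR$ that
equal $|m|$ for $|m|\ge1$, and $\mu=\beta_\mu''/2$. Weak convergence of channels is equivalent to
pointwise convergence of $\beta$-curves. By the Blackwell--Sherman--Stein theorem~\cite{Bla},
\[
\mu\preceq\nu\iff\beta_\mu(m)\le\beta_\nu(m)\ \text{ for all }m .
\]
Scaling, convolution and mixing are weakly continuous and preserve $\preceq$. The function
$\lambda\mapsto\EE|\lambda X-m|$ is convex and minimal at $0$, so it is nondecreasing for $\lambda\ge0$.

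The degradation index of~\cite{YP} compares two channels through the largest $\lambda$ with
$\lambda\mu\preceq\nu$. We keep this scheme, but let the scaling factor depend on the point $m$ at which
the $\beta$-curve is evaluated.

\begin{defn}\label{def:N}
For $t\ge0$, let
\[
g_t(m)=\begin{cases}\cosh t-w(m)\sinh t,&|m|\le\sech t,\\ \sech t,&|m|\ge\sech t,\end{cases}
\]
and define $N_t\mu$ by $\beta_{N_t\mu}(m)=\EE|g_t(m)X-m|$. Set $N_\infty\mu=\delta_0$.
\end{defn}

The function $g_t$ is continuous and nondecreasing in $|m|$, with values in $[e^{-t},\sech t]$. The
definition becomes transparent in the coordinate $m=\pm\sech u$. For $u\ge0$, put
\[
H^\pm_\mu(u)=\EE|X\cosh u\mp1|=\beta_\mu(\pm\sech u)\cosh u .
\]

\begin{prop}\label{prop:N}
$N_t\mu$ is a channel, $e^{-t}\mu\preceq N_t\mu\preceq(\sech t)\mu$, and
\begin{equation}\label{eq:shift}
H^\pm_{N_t\mu}(u)=H^\pm_\mu\big((u-t)_+\big).
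\end{equation}
Moreover $N_sN_t=N_{s+t}$, and $N_t\mu$ is weakly continuous in $(t,\mu)$. Each $N_t$ preserves
$\preceq$ and commutes with mixtures.
\end{prop}

\begin{proof}
Let $B(m)=\EE|g_t(m)X-m|$. For $m\ge0$ we have $B(m)=m+2\EE(g_t(m)X-m)_+$. Fix $x\in(0,1]$. The function
$(g_t(m)x-m)_+$ is nonnegative and convex on $[0,\sech t]$ and vanishes from $\sech t$ on, so it is
convex on $[0,\infty)$. Its slope at $0$ is $-1$. Hence $B$ is convex on $[0,\infty)$, with
$B'(0+)=1-2\PP[X>0]$. Likewise $B$ is convex on $(-\infty,0]$, with $B'(0-)=2\PP[X<0]-1\le B'(0+)$.
Since $B(m)=|m|$ for $|m|\ge\sech t$, it is a $\beta$-curve.

The two comparisons follow from the range of $g_t$. For $u\ge t$ we have
$g_t(\sech u)\cosh u=\cosh(u-t)$, and for $u\le t$ both sides of \eqref{eq:shift} equal $1$. This proves
\eqref{eq:shift}. The other claims follow from \eqref{eq:shift} and the definition.
\end{proof}

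For $a\in[0,1)$, define
\[
N^a\mu=N_t\mu\quad\text{where }a=\tanh(t/2),\qquad\quad
L^a\mu=N_t\big((\sech t)\mu\big)\quad\text{where }a=\tanh t,
\]
and let $N^1\mu=L^1\mu=\delta_0$. Both families decrease with $a$, preserve $\preceq$ and commute with
mixtures. By Proposition~\ref{prop:N},
\begin{equation}\label{eq:lower}
\frac{1-a}{1+a}\,\mu\preceq N^a\mu,\qquad (1-a)\mu\preceq L^a\mu .
\end{equation}
The family $L$ is needed only for the sharp constant in the symmetric case. The key step, proved in
Section~\ref{sec:tech}, describes how these operators pass through an edge, a branching and a survey.

\begin{thm}[Commutation rules]\label{thm:key}
Let $G\in\{N,L\}$, $a\in[0,1]$ and $\theta\in[-1,1]$. For all channels $\mu,\nu$,
\begin{align}
G^a(\theta\mu)&\preceq\theta\,G^a\mu,\label{eq:edge}\\
G^a(\mu*\nu)&\preceq G^a\mu*G^a\nu,\label{eq:branch}\\
G^{Z(\nu)a}(\nu*\mu)&\preceq\nu*G^a\mu,\label{eq:survey}
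\end{align}
except that for $G=L$ rule \eqref{eq:branch} is claimed only for symmetric $\mu$ and $\nu$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Suppose that $N^a\mu_z\preceq\mu_z'$ for all $z\in\partial\Lambda$. We claim that
\begin{equation}\label{eq:ind}
N^{a\Pi_v}\mu_v\preceq\mu_v'\qquad\text{for all }v\in\Lambda\cup\partial\Lambda .
\end{equation}
Assume this for the children $u_1,\dots,u_k$ of $v$, and let $b=a\max_i\Pi_{u_i}$. By \eqref{eq:survey},
\eqref{eq:branch} and \eqref{eq:edge},
\[
N^{Z(S_v)b}\mu_v\preceq S_v*N^b\big(\theta_{u_1}\mu_{u_1}*\dots*\theta_{u_k}\mu_{u_k}\big)
\preceq S_v*(\theta_{u_1}N^b\mu_{u_1})*\dots*(\theta_{u_k}N^b\mu_{u_k})\preceq\mu_v' .
\]
This proves \eqref{eq:ind}. Its hypothesis always holds with $a=1$, so \eqref{eq:lower} gives the first
statement.

Now let the surveys be symmetric. By monotonicity we may take $\mu_z=\Id$ for all $z$. Every $\mu_v$ is
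then symmetric, and the same induction applies to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t(\mu,\nu)$ be the least $t\in[0,\infty]$ such that $N_t\mu\preceq\nu$ and $N_t\nu\preceq\mu$. It
exists by continuity and vanishes only for $\mu=\nu$. The semigroup property gives the triangle
inequality. As $\tanh$ is increasing and subadditive on $[0,\infty]$,
\[
\rho(\mu,\nu)=\tanh\big(t(\mu,\nu)/2\big)=\min\{a:N^a\mu\preceq\nu,\ N^a\nu\preceq\mu\}
\]
is a metric. Theorem~\ref{thm:key} gives $N^{Za}\Qs\mu\preceq\Qs N^a\mu$, which proves part 1.

The sequence $\Qs^h\Id$ is decreasing, and by continuity its limit $\mu^*$ is a fixed point. By part 1
and \eqref{eq:lower}, we have $\lambda\Qs^h\mu\preceq\Qs^h\nu$ for all $\mu,\nu$, with
$\lambda=(1-Z^h)/(1+Z^h)$. If $\mus$ is symmetric, then $L^{Za}\Qs\mu\preceq\Qs L^a\mu$ for symmetric
$\mu$. Hence $L^{Z^h}\Qs^h\Id\preceq\Qs^h\delta_0$, and we may take $\lambda=1-Z^h$. Apply this to the
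pairs $(\mu,\mu^*)$ and $(\mu^*,\mu)$. Since $|\beta_{\lambda\mu}-\beta_\mu|\le1-\lambda$, we obtain
\eqref{eq:main}, and with it part 2.

For part 3 take $d=1$, $|\theta|=1$ and $\mu=\delta_0$, so that $\mu^*=\Id$. If $\mus$ erases its input
with probability $Z$, then $\Qs^h\delta_0$ erases it with probability $Z^h$, and has error probability
$Z^h/2$. For a general survey take $\theta=-1$. Then $\Qs^{2n}\delta_0=\nu^{*n}$, where
$\nu=\mus*((-1)\mus)$ is symmetric and $Z(\nu)=Z^2$. For a symmetric channel, Chernoff's
theorem~\cite{Che} states that $\Pe(\nu^{*n})=Z(\nu)^{n+o(n)}$. Odd $h$ follow by monotonicity.
\end{proof}

\subsection{Comparison to the methods of \cite{YP} and \cite{ACGP}}

The proof in~\cite{YP} rests on the stringy tree lemma of~\cite{EKPS}: for symmetric $\mu,\nu$ and
$\lambda\in[0,1]$,
\begin{equation}\label{eq:stl}
\lambda(\mu*\nu)\preceq(\lambda\mu)*(\lambda\nu).
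\end{equation}
This fails without symmetry. Let $0<p<1/2$ and $0<\lambda<1$, and let $\mu=\nu$ have mass $p$ at $1$ and
mass $1-p$ at $-p/(1-p)$. For small $m>0$, the $\beta$-curve of the left side exceeds that of the right
side by $2p^2m(1-\lambda^2)$. Rule \eqref{eq:branch} for $N$ replaces \eqref{eq:stl}.

The coefficient $Z$ already appears in~\cite{ACGP}, where the potential is a difference of
Bhattacharyya coefficients. The other factors in \eqref{eq:acgp} account for edges and branchings, and
their product can exceed one. In the metric $\rho$, edges and branchings are both nonexpansive.

\section{Technical details}\label{sec:tech}

In this section we prove Theorem~\ref{thm:key}. Rules \eqref{eq:edge} and \eqref{eq:branch} are trivial
for $a=1$, so in their proofs $t$ is finite.

For a function $f$ on $\RR$ and $|m|<1$, write $f[m]=f(\artanh m)$. For a channel $\mu$ and $\xi\in\RR$,
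define
\begin{align*}
e_\mu(\xi)&=\EE\min\{(1+X)e^{-\xi},(1-X)e^{\xi}\}=\cosh\xi-\EE|X\cosh\xi-\sinh\xi|,\\
A_\mu(\xi)&=2\,\EE\big[X\one\{X>\tanh\xi\}\big],\\
K_\mu f(\xi)&=\EE\big[w(X)f(\xi-\artanh X);\ |X|<1\big].
\end{align*}
The function $e_\mu[m]=(1-\beta_\mu(m))/w(m)$ is a normalized Bayes risk, so $\mu\preceq\nu$ if and only
if $e_\mu\ge e_\nu$. The number $A_\mu(\xi)\in[0,1]$ is the difference between the probabilities of
$\{X>\tanh\xi\}$ under the two inputs.

Since $1\pm x=w(x)e^{\pm\artanh x}$, we have $e_\mu=K_\mu e^{-|\cdot|}$. Since
$(1+xy)\,w(x\oplus y)=w(x)w(y)$, it follows that
\begin{equation}\label{eq:K}
K_{\mu*\nu}=K_\mu K_\nu,\qquad Z(\mu*\nu)=Z(\mu)Z(\nu),\qquad e_{\mu*\nu}=K_\nu e_\mu=K_\mu e_\nu .
\end{equation}
The next inequality is the source of all our bounds at a branching.

\begin{prop}\label{prop:split}
For all channels $\mu,\nu$, with $X\sim\mu$ and $Y\sim\nu$,
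\begin{equation}\label{eq:split}
A_{\mu*\nu}(\xi)\ge\EE\big[A_\mu(\xi-\artanh Y);|Y|<1\big]+\EE\big[A_\nu(\xi-\artanh X);|X|<1\big].
\end{equation}
In particular, $A_{\mu*\nu}\ge K_\nu A_\mu+K_\mu A_\nu$.
\end{prop}

\begin{proof}
Take $X,Y$ independent, and let $J=\one\{X+Y>(1+XY)\tanh\xi\}$. Then
$A_{\mu*\nu}(\xi)=2\EE[XJ]+2\EE[YJ]$. If $|Y|<1$, then $2\EE[XJ\mid Y]=A_\mu(\xi-\artanh Y)$. If
$|Y|=1$, then $\EE[XJ\mid Y]\ge0$, because $J$ is nondecreasing in $X$ and $\EE X=0$. The term
$\EE[YJ]$ is treated in the same way. The last claim follows from $A\ge0$ and $w\le1$.
\end{proof}

\subsection{Proof of the edge rule \eqref{eq:edge}}

We may assume that $\theta\ne0$. Since $g_t(m/\theta)\ge g_t(m)$,
\[
\beta_{\theta N_t\mu}(m)=\EE|g_t(m/\theta)\theta X-m|\ge\EE|g_t(m)\theta X-m|=\beta_{N_t(\theta\mu)}(m).
\]
This is the rule for $N$. For $L$, replace $\mu$ by $(\sech t)\mu$.\qed

\subsection{Proof of the branching rule \eqref{eq:branch}}

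It suffices to show that $N_t(\mu*\nu)\preceq N_t\mu*N_t\nu$, because the rule for $L$ then follows from
\eqref{eq:stl}. Atomless channels are weakly dense, and both sides are weakly continuous. So we assume
that $\mu$ and $\nu$ are atomless.

A channel is atomless exactly when its $\beta$-curve is $C^1$ on $\RR$. For such a channel and $u>0$,
\begin{equation}\label{eq:H}
H_\mu^\pm(u)=\cosh u-e_\mu[\pm\sech u]\sinh u,\qquad
\frac{d}{du}H^\pm_\mu(u)=A_\mu[\pm\sech u]\sinh u .
\end{equation}
The derivative tends to $0$ as $u\to0$, so $H^\pm_\mu((u-s)_+)$ is $C^1$ in $(s,u)$.

Put $\mu_s=N_s\mu$ and $\nu_s=N_s\nu$. For $s>0$ the channel $\mu_s$ is supported in
$[-\sech s,\sech s]$, and by \eqref{eq:shift} it has no atom away from $0$. The slopes computed in the
proof of Proposition~\ref{prop:N} show that it has no atom at $0$ either. Thus $\mu_s$, $\nu_s$ and
$\mu_s*\nu_s$ are atomless, and their functions $A$ are jointly continuous in $(s,\xi)$. Differentiating
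\eqref{eq:shift} and using \eqref{eq:H}, we get
\[
\partial_se_{\mu_s}=A_{\mu_s},\qquad\partial_se_{\nu_s}=A_{\nu_s},
\]
first for $\xi\ne0$ and then everywhere by continuity. By \eqref{eq:K},
\[
e_{\mu_{s'}*\nu_{s'}}-e_{\mu_s*\nu_s}=\int_s^{s'}\big(K_{\nu_{s'}}A_{\mu_r}+K_{\mu_s}A_{\nu_r}\big)\,dr .
\]
The integrand is continuous in all its variables. Hence, by Proposition~\ref{prop:split},
\[
\partial_se_{\mu_s*\nu_s}=K_{\nu_s}A_{\mu_s}+K_{\mu_s}A_{\nu_s}\le A_{\mu_s*\nu_s}.
\]
By \eqref{eq:H}, the function $F(s,u)=H^\pm_{\mu_s*\nu_s}(u)$ is therefore $C^1$ for $u>0$, and
$\partial_sF+\partial_uF\ge0$. So $F(t,u)\ge F(0,u-t)$ for $u>t$. For $u\le t$ we have
$F(t,u)\ge1=F(0,0)$ by Jensen's inequality. By \eqref{eq:shift}, this is the claim.\qed

\subsection{Proof of the survey rule \eqref{eq:survey}}

We first express $G^a$ as a penalty added to the Bayes risk. Define $\ell_a(0)=0$ and, for $z\in(0,1]$,
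\[
\ell_a(z)=z-\frac{(z-a)_+^2}{(1-a^2)z}\quad\text{if }G=N,\qquad\quad
\ell_a(z)=\min\{z,a\}\quad\text{if }G=L,
\]
with $\ell_1(z)=z$ in both cases. For $z>1$ put $\ell_a(z)=\ell_a(1)$. Each $\ell_a$ is concave and
nondecreasing on $[0,\infty)$. Furthermore,
\begin{equation}\label{eq:ell}
Z\,\ell_a(z/Z)\le\ell_{Za}(z)\qquad\text{for }0<Z\le1,\ z>0 .
\end{equation}
Indeed, let $z\le Z$. For $G=L$, and for $a=1$, the two sides are equal. For $G=N$ and $a<1$, the left
side is $z-(z-Za)_+^2/((1-a^2)z)$, and $1-a^2\le1-Z^2a^2$. For $z\ge Z$ the left side is constant and the
right side is nondecreasing.

A \emph{test} is a nondecreasing function $\psi:[-1,1]\to[0,1]$, the probability of deciding $+1$. Its
error probabilities for $\mu$ are
\[
p=\EE[(1+X)(1-\psi(X))],\qquad q=\EE[(1-X)\psi(X)].
\]
They satisfy $1-p-q=2\EE[X\psi(X)]\ge0$.

\begin{prop}\label{prop:risk}
With the minimum taken over all tests,
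\[
e_{G^a\mu}(\xi)=\min_\psi\big\{pe^{-\xi}+qe^\xi+(1-p-q)\,\ell_a(e^{-|\xi|})\big\}.
\]
\end{prop}

\begin{proof}
Write $|y|=\max_{\psi\in[0,1]}(2\psi-1)y$. For $\lambda\in[0,1]$ this gives
\begin{equation}\label{eq:var}
\cosh\xi-\EE|\lambda X\cosh\xi-\sinh\xi|
=\min_\psi\big\{pe^{-\xi}+qe^\xi+(1-p-q)(1-\lambda)\cosh\xi\big\},
\end{equation}
and a threshold test attains the minimum. Let $m=\tanh\xi$ and $z=e^{-|\xi|}$. Whenever the coefficient
of $1-p-q$ is at least $z$, a minimum of this form equals $z$ and is attained by a constant test. This
settles $a=1$.

For $a<1$, let $t$ be as in the definition of $G^a$. The left side of \eqref{eq:var} equals
$e_{G^a\mu}(\xi)$ if we take $\lambda=g_t(m)$ for $G=N$, and $\lambda=g_t(m)\sech t$ for $G=L$.

Suppose that $|m|>\sech t$. Then $e_{G^a\mu}(\xi)=z$ and $z<\tanh(t/2)\le a$, so both sides of the claim
equal $z$. Suppose that $|m|\le\sech t$. For $G=N$ we have $z\ge a$ and
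\[
(1-\lambda)\cosh\xi=\sinh t-(\cosh t-1)\cosh\xi=\frac{2a-a^2(z+1/z)}{1-a^2}=\ell_a(z).
\]
For $G=L$ we have $(1-\lambda)\cosh\xi=a$. Replacing $a$ by $\min\{z,a\}$ does not change the minimum.
\end{proof}

We now prove \eqref{eq:survey}. Let $Z=Z(\nu)$. If $Z=0$, both sides equal $\Id$, so assume $Z>0$. We
must show that $e_{\nu*G^a\mu}(\xi)\le e_{G^{Za}(\nu*\mu)}(\xi)$. Reflecting both channels if necessary,
we may take $\xi\ge0$. Put $z=e^{-\xi}$.

Let $\psi$ attain the minimum in Proposition~\ref{prop:risk} for $G^{Za}(\nu*\mu)$ at $\xi$, and let
$\bar p,\bar q$ be its error probabilities for $\nu*\mu$. For $|y|<1$ put $\psi_y(x)=\psi(x\oplus y)$,
and put $\psi_{\pm1}\equiv\psi(\pm1)$. Let $p(y),q(y)$ be the error probabilities of $\psi_y$ for $\mu$,
and let $\alpha=1-p-q\ge0$. Then $p$ is nonincreasing, $q$ is nondecreasing, and for $Y\sim\nu$,
\[
\bar p=\EE[(1+Y)p(Y)],\qquad\bar q=\EE[(1-Y)q(Y)].
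\]
Consider the probability measures with densities $1-y$, $w(y)/Z$ and $1+y$ with respect to $\nu$. They
increase in the likelihood ratio order, and hence stochastically. Under each of them, the mean of $p$
is therefore at least $\bar p$, and the mean of $q$ is at least $\bar q$. With
$\bar\alpha=1-\bar p-\bar q$, we obtain
\begin{equation}\label{eq:dom}
\EE[w(Y)\alpha(Y)]\le Z\bar\alpha,\qquad\EE[(1+Y)\alpha(Y)]\le\bar\alpha .
\end{equation}

Let $\ell_a(r)\le c_0+c_1r$ be a supporting line at $r=z/Z$. Here $c_0,c_1\ge0$. For real $\eta$ we have
$\ell_a(e^{-|\xi-\eta|})\le\ell_a(ze^\eta)\le c_0+c_1ze^\eta$. For $|y|<1$, apply
Proposition~\ref{prop:risk} at $\xi-\eta$ with $\eta=\artanh y$ and the test $\psi_y$. Since
$w(y)e^{\pm\eta}=1\pm y$, equations \eqref{eq:K}, \eqref{eq:dom} and \eqref{eq:ell} give
\begin{align*}
e_{\nu*G^a\mu}(\xi)
&\le\bar pe^{-\xi}+\bar qe^\xi+c_0\EE[w(Y)\alpha(Y)]+c_1z\,\EE[(1+Y)\alpha(Y)]\\
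&\le\bar pe^{-\xi}+\bar qe^\xi+\bar\alpha\,Z\ell_a(z/Z)\\
&\le\bar pe^{-\xi}+\bar qe^\xi+\bar\alpha\,\ell_{Za}(z)=e_{G^{Za}(\nu*\mu)}(\xi).
\end{align*}
This completes the proof of Theorem~\ref{thm:key}.\qed

\section{Implications}\label{sec:imp}

\subsection{Boundary Irrelevance on Every Tree}

Boundary irrelevance is defined in~\cite{ACGP} through conditional mutual information. Let
$\omega_\Lambda$ denote the survey observations in $\Lambda$.

\begin{corollary}
For arbitrary $T$, $(\theta_u)$, $(S_v)$ and $\Lambda$, we have
$I(\sigma_o;\sigma_{\partial\Lambda}\mid\omega_\Lambda)\le\pi\,\Pi_o$ in nats. If
$\prod_kZ(S_{v_k})=0$ along every ray, the left side tends to $0$ along every exhaustion.
\end{corollary}

\begin{proof}
Let $\mu$ and $\mu'$ be the root channels for the noiseless and the trivial boundary. The mutual
information of a channel is $\EE j(X)$, where $j''(m)=w(m)^{-2}$. Hence
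\[
I(\sigma_o;\sigma_{\partial\Lambda}\mid\omega_\Lambda)
=\frac12\int_{-1}^1\frac{\beta_\mu(m)-\beta_{\mu'}(m)}{w(m)^2}\,dm
=\frac12\int_{-1}^1\frac{e_{\mu'}[m]-e_\mu[m]}{w(m)}\,dm .
\]
By \eqref{eq:ind} and Proposition~\ref{prop:risk}, $e_{\mu'}-e_\mu\le\ell_{\Pi_o}(1)\le2\Pi_o$. This
proves the bound. For the last claim, fix $\varepsilon\in(0,1)$. The vertices for which the product of
$Z(S_v)$ over strict ancestors is at least $\varepsilon$ form a subtree with no ray. It is finite by
K\"onig's lemma, and $\Pi_o<\varepsilon$ once $\Lambda$ contains it.
\end{proof}

\subsection{Stochastic Block Model with General Side Information}

In the 2-SBM, $n$ vertices have independent uniform labels in $\{\pm1\}$. Two vertices are joined with
probability $a/n$ if their labels agree and $b/n$ otherwise, where $a,b>0$ are fixed. Suppose that each
label is also observed through a channel $\mus$, which need not be symmetric. Let $p_n^*$ be the optimal
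probability of guessing a given label. Let $p_n^{(h)}$ be the probability achieved by BP on the vertices
at distance less than $h$.

\begin{corollary}
For all $a,b,\mus$ and $h\geq1$, we have $\limsup_n\,(p_n^*-p_n^{(h)})\le Z(\mus)^h$.
\end{corollary}

\begin{proof}
We use the reduction to trees of~\cite{MNS15,MX}. The labeled ball of radius $h$ converges in total
variation to the broadcast process with $P_d=\mathrm{Poisson}(\frac{a+b}2)$ and
$\theta=\frac{a-b}{a+b}$~\cite{MNS15}. Thus $p_n^{(h)}\to1-\Pe(\Qs^h\delta_0)$.

Now reveal all labels at distance at least $h$. When the ball is a tree, the posterior of the other labels
is the tree posterior reweighted by the non-edges. The ball has bounded size in probability, and the sum
of all labels is $o(n)$ in probability. So the weights are constant up to a factor $1+o(1)$ in
probability. Hence $\limsup p_n^*\le1-\Pe(\Qs^h\Id)$. Theorem~\ref{thm:tree}, averaged over the tree,
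bounds the difference of the two error probabilities by $Z(\mus)^h$.
\end{proof}

The number of BP rounds needed for a given accuracy is thus bounded independently of $a$ and $b$, even
at the Kesten--Stigum threshold.

\section{Further Extensions}\label{sec:ext}

We turn to Theorems~\ref{thm:noisy} and~\ref{thm:rate}. The contraction must now come from the slack in
Proposition~\ref{prop:split} and in the edge rule. We use the elementary facts
\begin{equation}\label{eq:facts}
1-\chi(\mu)\le Z(\mu)\le\sqrt{1-\chi(\mu)},\qquad\chi(\mu)\Id\preceq\mu,\qquad
\chi(\mu)=\int_{-1}^1\beta_\mu(m)\,dm-1 .
\end{equation}
The second holds because $\beta_\mu(m)\ge|m|$ and $\beta_\mu(m)\ge\EE[X(X-m)]=\chi(\mu)$. Since
$\beta$-curves are $1$-Lipschitz, the third gives
\begin{equation}\label{eq:gap}
\|\beta_\nu-\beta_\mu\|_\infty^2\le2\big(\chi(\nu)-\chi(\mu)\big)\qquad\text{if }\mu\preceq\nu .
\end{equation}
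For any function $U$ of the output, $\chi\cdot\EE U^2\ge(\EE\,\sigma U)^2$ and
$\chi\ge2\EE\,\sigma U-\EE U^2$. Let $U$ be the sum of the posterior means of conditionally independent
channels $\nu_i$. Since $\EE[X_i\mid\sigma]=\chi(\nu_i)\sigma$, we obtain, for $k\geq1$,
\begin{equation}\label{eq:linear}
\chi(\nu^{*k})\ge\frac{k\chi(\nu)}{1+(k-1)\chi(\nu)},\qquad
\chi(\nu_1*\dots*\nu_k)\ge\sum_i\chi(\nu_i)\Big(1-\sum_{j\ne i}\chi(\nu_j)\Big).
\end{equation}

\subsection{The linearized recursion}

Write $\ip{\varphi}{f}=\int_\RR\varphi f\,d\xi$. By \eqref{eq:facts},
$\chi(\mu)=1-\ip{\sech^3}{e_\mu}$. For $\theta\ne0$, define $D_\theta$ by
\[
(D_\theta f)[\theta x]=|\theta|\,\frac{w(x)}{w(\theta x)}\,f[x]\quad(|x|<1),\qquad
(D_\theta f)[m]=0\quad(|m|\ge|\theta|),
\]
and let $D_0=0$. Then $e_{\theta\mu}-e_{\theta\mu'}=D_\theta(e_\mu-e_{\mu'})$.

Let $\Phi$ be the cone of functions $\varphi=\int\sech^3(\cdot+\gamma)\,\tau(d\gamma)$, with $\tau$ a
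finite positive measure, and put $|\varphi|=\tau(\RR)$. For $Y\sim\nu$, put
\[
M(\nu)=\EE[Y^2(1-Y^2)^2],\qquad\chi_4(\nu)=\EE Y^4 .
\]
Note that $\chi\le M+2\chi_4$. The following estimates are proved in the appendix.

\begin{prop}\label{prop:loss}
The adjoints $K_\nu^*$ and $D_\theta^*$ preserve $\Phi$, with $|K_\nu^*\varphi|=Z(\nu)|\varphi|$ and
$|D^*_\theta\varphi|\le\theta^2|\varphi|$. With $\kappa=10^{-3}$, the following hold for all channels and
all $\varphi\in\Phi$:
\begin{align}
\ip{\varphi}{A_\mu}&\le4|\varphi|\,\chi(\mu),\label{eq:size}\\
\ip{\varphi}{A_{\nu_1*\dots*\nu_k}}&\ge\sum_i\Big(1+\kappa\sum_{j\ne i}M(\nu_j)\Big)
\Big\langle\varphi,\Big(\prod_{j\ne i}K_{\nu_j}\Big)A_{\nu_i}\Big\rangle,\label{eq:vloss}\\
\ip{\varphi}{A_{\theta\mu}}&\ge\big(1+\kappa(1-\theta^2)\chi_4(\mu)\big)\ip{\varphi}{D_\theta A_\mu},
\label{eq:eloss}\\
\chi_4(\mu*\nu)&\ge\chi_4(\mu)+\tfrac1{24}(1-\chi(\mu))^4\chi_4(\nu).\label{eq:four}
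\end{align}
\end{prop}

Consider a solution of \eqref{eq:cavity}, and a vertex $u$ with parent $v$. The \emph{side channels} of
$u$ are $S_v$ and the channels $\theta_{u'}\mu_{u'}$ for the siblings $u'$ of $u$. With $\nu$ ranging over
these, put
\[
K_u=\prod_\nu K_\nu,\qquad s_u=\sum_\nu\chi(\nu),\qquad
b_u=(1-\theta_u^2)\chi_4(\mu_u)+\sum_\nu M(\nu).
\]
Starting from $\Theta_o=Z_o=1$ and $\varphi_o=\sech^3$, define
\[
\Theta_u=\theta_u\Theta_v,\qquad Z_u=Z_v\prod_\nu Z(\nu),\qquad\varphi_u=D_{\theta_u}^*K_u^*\varphi_v .
\]
Let $W(u)=\ip{\varphi_u}{A_{\mu_u}}$. By \eqref{eq:vloss} and \eqref{eq:eloss}, every $v\in\Lambda$
satisfies
\begin{equation}\label{eq:super}
W(v)\ge\sum_{u\text{ child of }v}(1+\kappa b_u)W(u).
\end{equation}
Let $f(u)$ be the sum of $W(z)$ over the boundary vertices $z$ equal to or descending from $u$. Then $f$
is a flow from $o$ to $\partial\Lambda$, and $f\le W$. Using \eqref{eq:size}, and summing
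\eqref{eq:super} over $v$, we find
\begin{equation}\label{eq:flow}
f(u)\le4\,\Theta_u^2Z_u\,\chi(\mu_u),\qquad\sum_{u\ne o}b_uf(u)\le4/\kappa .
\end{equation}

The flow controls the effect of the boundary. Replacing one boundary channel $\mu_z$ by $\mu_z'$ changes
$\chi(\mu_o)$ by exactly $\ip{\varphi_z}{e_{\mu_z}-e_{\mu'_z}}$. Here $\varphi_z\le1$ depends continuously
on the other boundary channels. For $0<x<1$ and $|m|\neq x$,
\[
-\partial_xe_{x\Id}[m]=\frac{\one\{|m|<x\}}{w(m)}\le\frac{A_{x\Id}[m]}{x\,w(x)} .
\]
Let $\mu^x_v$ and $f_x$ be the solution and the flow when all boundary channels equal $x\Id$. Changing the
boundary channels one at a time shows that $\frac d{dx}\chi(\mu_o^x)\le f_x(o)/(xw(x))$. Thus, for
$0<\varepsilon<1$,
\begin{equation}\label{eq:int}
\chi(\mu_o^1)-\chi(\mu_o^\varepsilon)\le\int_\varepsilon^1\frac{f_x(o)}{x\,w(x)}\,dx .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:noisy}}

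\emph{Proof of $1\Rightarrow2$.} The subtree below any vertex also has no exceptional ray, so it suffices
to treat $v=o$. We may assume $\varepsilon<1$. By \eqref{eq:facts}, each boundary channel lies between
$\varepsilon\Id$ and $\Id$. By \eqref{eq:gap} and \eqref{eq:int}, it is enough to show that
$\sup_{x\in[\varepsilon,1)}f_x(o)\to0$ along the exhaustion.

Suppose not. Choose a subsequence of the $\Lambda_n$ and points $x_n\in[\varepsilon,1)$ along which the
channels and the flows converge at every vertex, to limits $\mu_v$ and $f(v)$ with $f(o)>0$. The
$\mu_v$ solve \eqref{eq:cavity} on all of $T$. From now on $s_u,b_u,Z_u$ refer to this solution. The
bounds \eqref{eq:flow} persist, by continuity and Fatou's lemma. We regard the flow $f$ as a finite
measure on rays.

Choose $t$ with $\sech t=\varepsilon$. Then $N_t\Id\preceq x_n\Id$, so \eqref{eq:ind} and
Proposition~\ref{prop:N} give $e^{-t}\mu_v^*\preceq\mu_v$. Hence
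\begin{equation}\label{eq:comp}
\chi(\mu_v^*)\le e^{2t}\chi(\mu_v)\qquad\text{for all }v .
\end{equation}

\emph{Step 1: $\sum_ks_{v_k}<\infty$ for $f$-almost every ray $(v_k)$.} By \eqref{eq:flow}, almost every
ray has $\sum_kb_{v_k}<\infty$. Fix such a ray and let $r_k=\chi_4(\mu_{v_k})$. Convolve
$\theta_{v_k}\mu_{v_k}$ with the side channels $\nu$ of $v_k$ one at a time. Then \eqref{eq:four} gives
\[
r_{k-1}-r_k+(1-\theta_{v_k}^4)r_k\ge\tfrac1{24}\big(1-\chi(\mu_{v_{k-1}})\big)^4\sum_\nu\chi_4(\nu)\ge0 .
\]
The terms $(1-\theta_{v_k}^4)r_k\le2b_{v_k}$ are summable. So $r_k$ converges, and the middle expression
is summable in $k$.

If $\lim r_k<1$, then $\chi(\mu_{v_k})\le\sqrt{r_k}$ is eventually bounded away from $1$. Since
$\chi\le M+2\chi_4$, we get $\sum s_{v_k}<\infty$. If $\lim r_k=1$, then $\theta_{v_k}^2\to1$, and
$Z(\theta_{v_k}\mu_{v_k})\to0$ by \eqref{eq:facts}. If in addition $\sum s_{v_k}=\infty$, then
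$Z_{v_k}\to0$, again by \eqref{eq:facts}. It remains to show that the rays with both of these limits
equal to zero form a null set.

Fix a vertex $v$. Let $T_v'$ consist of $v$ and those descendants that are reached from $v$ through
vertices $u$ with $Z(\theta_u\mu_u)\le1/4$, the endpoint included. If $y\in T'_v$ has $j$ children $u$ in
$T_v'$, then
\[
\sum_u\sqrt{Z_u}\le j\,2^{1-j}\sqrt{Z_y}\le\sqrt{Z_y}.
\]
So $\sum\sqrt{Z_u}\le1$ over any antichain in $T_v'$. Take the antichain of first vertices with
$Z_u\le\zeta$. By \eqref{eq:flow}, it carries flow at most $4\sum Z_u\le4\sqrt\zeta$. Letting $\zeta\to0$
shows that the rays which stay in $T'_v$ after $v$ and have $Z_{v_k}\to0$ form a null set. A union over
$v$ completes the step.

\emph{Step 2: $f$ has no atoms.} A ray of positive mass has $\inf_k\Theta_{v_k}^2>0$ by \eqref{eq:flow},
so $\sum(1-\theta_{v_k}^2)<\infty$. By Step 1 and \eqref{eq:comp}, it is exceptional.

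\emph{Step 3: an energy estimate.} Write $y>u$ if $y$ is a strict descendant of $u$. By Step 1 there are a
vertex $v$ and a Borel set $R$ of rays through $v$ such that $f(R)>0$ and $\sum_{y>v}s_y\le1/2$ along
each ray of $R$. Let $f'$ be the restriction of $f$ to $R$, and put
\[
E_u=\sum_{y>u}f'(y)s_y .
\]
Then $E_v\le f(R)/2<\infty$.

We use the flow-weighted linear estimator of~\cite{EKPS}. For $u>v$ with $f'(u)>0$, let
$U=\sum_zf'(z)\sigma_z/\Theta_z$. The sum runs over the descendants $z$ of $u$ at a large depth $n$ with
$f'(z)>0$; these have $\Theta_z\ne0$. Then $\EE\,\sigma_uU=f'(u)/\Theta_u$ and
$\EE U^2=\sum_{z,z'}f'(z)f'(z')\Theta_{z\wedge z'}^{-2}$, where $z\wedge z'$ is the last common ancestor.
By Step 2, almost every pair of rays separates at some vertex $y$. Since $|\Theta|$ is nonincreasing along
rays,
\[
\EE U^2\le\sum_{y\ge u:\,f'(y)>0}\Theta_y^{-2}\sum_{y_1\ne y_2\text{ children of }y}f'(y_1)f'(y_2)\le4E_u .
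\]
The last step uses $f'(y_2)\le4\Theta_y^2\chi(\theta_{y_2}\mu_{y_2})$. The statistic $U$ is a function of
the spins at depth $n$. Letting $n\to\infty$ and using \eqref{eq:comp}, we obtain
\begin{equation}\label{eq:energy}
f'(u)^2\le4\,\Theta_u^2\chi(\mu_u^*)E_u\le4e^{2t}\,\Theta_u^2\chi(\mu_u)E_u .
\end{equation}

For $k$ larger than the depth of $v$, let $R_k$ be the set of vertices at depth $k$ on rays of $R$. At
each vertex from $v$ down to depth $k-1$, discard the survey and the children that lie on no ray of $R$,
and apply the second inequality in \eqref{eq:linear}. This gives
\[
1\ge\Theta_v^2\chi(\mu_v)\ge\sum_{u\in R_k}\Theta_u^2\chi(\mu_u)\prod_{v<y\le u}(1-s_y)
\ge\frac12\sum_{u\in R_k}\Theta_u^2\chi(\mu_u).
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
f(R)^2=\Big(\sum_{u\in R_k}f'(u)\Big)^2\le8e^{2t}\sum_{u\in R_k}E_u .
\]
The last sum is a tail of the convergent series $E_v$, so it tends to $0$ as $k\to\infty$. This
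contradicts $f(R)>0$.

\emph{Proof of $2\Rightarrow1$.} Let $(v_k)$ be exceptional. Choose $j$ so that the terms of
\eqref{eq:exc} with $k>j$ sum to at most $1/10$. Then
$\chi(\mu^*_{v_j})\ge\prod_{k>j}\theta_{v_k}^2\ge9/10$.

For $n>j$, let $\Lambda_n$ consist of the vertices of depth less than $h_n$, except for $v_n$ and its
descendants. Put noiseless channels on $\partial\Lambda_n\setminus\{v_n\}$. If $h_n$ increases fast
enough, this is an exhaustion, and $\sum_{j<k\le n}s_{v_k}\le1/5$.

First put $\delta_0$ at $v_n$. Since $Z(\theta\mu)\ge Z(\mu)$, equations \eqref{eq:K} and
\eqref{eq:facts} give $Z(\mu_{v_j})\ge4/5$, and so $\chi(\mu_{v_j})\le9/25$. Now put the erasure channel
with erasure probability $1/2$ at $v_n$. All boundary channels then have $\chi\ge1/2$, and by linearity
$\chi(\mu_{v_j})\le\frac12(1+\frac9{25})<\frac7{10}$ for every $n$. So statement 2 fails at $v_j$.\qed

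\subsection{Proof of Theorem~\ref{thm:rate}}

Suppose first that $\theta^2\EE[d]<1$. For $x,y\in[0,1)$,
\[
\chi(x\Id*y\Id)=\frac{x^2+y^2-2x^2y^2}{1-x^2y^2}\le x^2+y^2 .
\]
By bilinearity and continuity, $\chi$ is subadditive on symmetric channels. Hence
$\chi(\Q^h\mu)\le\chi(\Q^h\Id)\le(\theta^2\EE[d])^h$, and \eqref{eq:gap} gives the claim. This case is
classical~\cite{EKPS}.

Now let $\theta^2\EE[d]>1$. For $s\in(0,1)$, put
\[
\Psi(s)=\EE\left[\frac{d\,\theta^2s}{1+(d-1)\theta^2s}\right].
\]
By \eqref{eq:linear}, $\chi(\nu)\ge s$ implies $\chi(\Q\nu)\ge\Psi(s)$. Also
$\Psi(s)/s\to\theta^2\EE[d]$ as $s\to0$. So for all small $\varepsilon>0$,
\begin{equation}\label{eq:floor}
\chi\big(\Q^h(x\Id)\big)\ge\varepsilon^2\qquad\text{for all }h\text{ and all }x\in[\varepsilon,1].
\end{equation}
In particular, the fixed point $\mu^*$ is non-trivial. Take such an $\varepsilon$ that is smaller than
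$\chi(\mu)$ and $\chi(\mu^*)$. Then both $\Q^h\mu$ and $\mu^*$ lie between $\Q^h(\varepsilon\Id)$ and
$\Q^h\Id$. By \eqref{eq:gap}, it suffices to show that
\[
\Delta_h=\chi(\Q^h\Id)-\chi\big(\Q^h(\varepsilon\Id)\big)
\]
decays exponentially.

Let $|\theta|=1$, and let $F_h$ be the $h$-th iterate of the generating function of $P_d$. Conditioning on
the size of generation $h$ and using $1-\chi\le Z$, we get $\Delta_h\le F_h(w(\varepsilon))-F_h(0)$. Both
terms converge geometrically to the extinction probability, at which the generating function has
derivative less than one.

Let $|\theta|<1$ and $x\in[\varepsilon,1)$. Put $\mu_h=\Q^h(x\Id)$ and $\nu_h=\theta\mu_h$. Define
\[
J_0=A_{\mu_0},\qquad J_{h+1}=\sum_{k\ge1}P_d(k)\,k\,K_{\nu_h}^{k-1}D_\theta J_h .
\]
The subtrees at the children of a vertex are independent, and $K_\nu$ is linear in $\nu$. So the mean of
$f_x(o)$ over the tree, with boundary at depth $h$, is $\ip{\sech^3}{J_h}$. We claim that, for some $c>0$
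independent of $x$,
\begin{equation}\label{eq:J}
\ip{\varphi}{J_h}\le(1-c)^h\ip{\varphi}{A_{\mu_h}}\qquad\text{for all }\varphi\in\Phi .
\end{equation}
Together with \eqref{eq:size} and \eqref{eq:int}, this completes the proof.

Assume \eqref{eq:J} for $h$, and let $\alpha_k=\ip{\varphi}{A_{\nu_h^{*k}}}$. Thus
$\ip{\varphi}{A_{\mu_{h+1}}}=\sum_{k\ge1}P_d(k)\alpha_k$. By \eqref{eq:floor},
$\kappa M(\nu_h)\ge c_1:=\kappa\theta^2(1-\theta^2)^2\varepsilon^2$. The invariance of $\Phi$, together
with \eqref{eq:eloss} and \eqref{eq:vloss}, gives
\[
\ip{\varphi}{J_{h+1}}\le(1-c)^h\Big(P_d(1)\alpha_1+\frac1{1+c_1}\sum_{k\ge2}P_d(k)\alpha_k\Big).
\]
Since $\EE[d]>1$, there is $k_0\ge2$ with $P_d(k_0)>0$. The channel $\nu_h$ is supported in
$[-|\theta|,|\theta|]$, and $\varphi(\xi+\eta)\ge e^{-3|\eta|}\varphi(\xi)$. By
Proposition~\ref{prop:split},
\[
\alpha_{k_0}\ge\ip{\varphi}{K_{\nu_h}^{k_0-1}A_{\nu_h}}
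\ge\big(w(\theta)e^{-3\artanh|\theta|}\big)^{k_0-1}\alpha_1 .
\]
So the terms with $k\ge2$ carry at least a fixed fraction $c_2>0$ of $\sum_kP_d(k)\alpha_k$. This proves
\eqref{eq:J} for $h+1$, with $c=c_1c_2/(1+c_1)$.\qed

\begin{remark}
The critical case must be excluded from Theorem~\ref{thm:rate}. On the $d$-ary tree with $d\ge2$ and
$d\theta^2=1$, the limit $\mu^*$ is trivial~\cite{BRZ}. Since $\Psi(s)/s\to1$, the sequence
$\chi(\Q^h\mu)$ cannot decay exponentially for non-trivial $\mu$.
\end{remark}

\appendices
\section{Proof of Proposition~\ref{prop:loss}}

Let $\varphi^\gamma=\sech^3(\cdot+\gamma)$ and $c=\tanh\gamma$, so that
$\varphi^\gamma[x]=\big(w(c)w(x)/(1+cx)\big)^3$. The operator $K^*_\nu$ integrates translates against a
measure of mass $Z(\nu)$. Since $d\xi=dx/w(x)^2$,
\[
(D_\theta^*\varphi)[x]=\theta^2\frac{w(x)^3}{w(\theta x)^3}\,\varphi[\theta x],\qquad\text{and so}\qquad
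D^*_\theta\varphi^\gamma=\theta^2\frac{w(c)^3}{w(\theta c)^3}\,\varphi^{\artanh(\theta c)} .
\]
This proves the first claim.

\emph{Proof of \eqref{eq:size}.} By Fubini's theorem and $\EE X=0$,
\[
\ip{\varphi^\gamma}{A_\mu}\le\int\sech^2(\xi+\gamma)A_\mu(\xi)\,d\xi=2\EE\big[X(c\oplus X-c)\big]
=2\,\EE\frac{X^2(1-c^2)}{1+cX}\le4\chi(\mu).
\]

\emph{Proof of \eqref{eq:vloss}.} Consider two channels $\mu,\nu$ first. Let
$r(y)=\ip{\varphi(\cdot+\artanh y)}{A_\mu}$ for $|y|<1$, and let $r(\pm1)=0$. The logarithmic derivative
of $\sech^3$ is at most $3$ in absolute value, so
\[
e^{-3\artanh|y|}\,r(0)\le r(y)\le e^{3\artanh|y|}\,r(0).
\]
Put $B=\EE[(1-w(Y))r(Y)]$. We have $\ip{\varphi}{K_\nu A_\mu}=\EE[w(Y)r(Y)]$, and \eqref{eq:split} gives
\[
\ip{\varphi}{A_{\mu*\nu}}\ge B+\ip{\varphi}{K_\nu A_\mu}+\ip{\varphi}{K_\mu A_\nu}.
\]
Since $1-w(y)\ge y^2/2$ and $e^{-3\artanh|y|}\ge w(y)^4/8$, we have $B\ge r(0)M(\nu)/16$. If
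$\artanh|y|\ge1$, then $w(y)\le2(1-w(y))$. Hence $\EE[w(Y)r(Y)]\le e^3r(0)+2B$, and
\[
M(\nu)\ip{\varphi}{K_\nu A_\mu}\le(16e^3+2)B\le B/(2\kappa).
\]
Therefore
\[
\ip{\varphi}{A_{\mu*\nu}}\ge(1+2\kappa M(\nu))\ip{\varphi}{K_\nu A_\mu}+\ip{\varphi}{K_\mu A_\nu}.
\]
Take $\nu=\nu_k$ and $\mu=\nu_1*\dots*\nu_{k-1}$, and apply induction with $K_\nu^*\varphi$ in place of
$\varphi$. This gives \eqref{eq:vloss} with coefficients $1+2\kappa\sum_{j>i}M(\nu_j)$. Averaging with the
same bound for the reversed order gives the claim.

\emph{Proof of \eqref{eq:eloss}.} Both sides vanish for $\theta=0$. Otherwise
$A_{\theta\mu}[\theta x]=|\theta|A_\mu[x]$ for almost every $x$. With $\varphi'=D^*_\theta\varphi\in\Phi$
and $x=\tanh\xi$,
\[
\ip{\varphi}{A_{\theta\mu}}=\int\varphi'A_\mu\,\frac{w(\theta x)}{w(x)}\,d\xi
\ge\int\varphi'A_\mu\Big(1+\frac{(1-\theta^2)x^2}3\Big)d\xi .
\]
It suffices to show that $\chi_4(\mu)\int\varphi'A_\mu\,d\xi\le172\int x^2\varphi'A_\mu\,d\xi$. By
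linearity we may take $\varphi'=\varphi^\gamma$. Then $\varphi'A_\mu\,d\xi$ is proportional to the measure
\[
\tau(dx)=A_\mu[x]\,w(x)(1+cx)^{-3}\,dx .
\]
Its second moment $V$ satisfies
\[
V\ge\frac18\int_{-1}^1x^2w(x)A_\mu[x]\,dx=\frac14\,\EE\Big[X^4\int_0^1y^2w(Xy)\,dy\Big]
\ge\frac\pi{64}\chi_4(\mu)\ge\frac{\chi_4(\mu)}{21}.
\]
The mass of $\tau$ is at most $8$ on $\{|x|\le1/2\}$, and at most $4V$ elsewhere. So $\chi_4(\mu)$ times
the total mass is at most $168V+4V$.

\emph{Proof of \eqref{eq:four}.} Let $h=X\oplus Y-X=Y(1-X^2)/(1+XY)$. For real $x,h$ we have
$(x+h)^4\ge x^4+4x^3h+h^4/3$. Multiply by $1+XY$ and take expectations. The linear term vanishes because
$\EE Y=0$. Hence
\[
\chi_4(\mu*\nu)-\chi_4(\mu)\ge\frac13\,\EE\left[\frac{Y^4(1-X^2)^4}{(1+XY)^3};\ |X|<1\right]
\ge\frac1{24}\,\chi_4(\nu)\,\EE(1-X^2)^4 .
\]
Jensen's inequality completes the proof.\qed

\end{document}
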